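\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Statistical and Computational Guarantees for Individualized Thresholds in High Dimension}
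\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Ning and Zhao showed that a path-following algorithm estimates an $s$-sparse linear threshold in $\RR^d$ at the rate $(s\log d/n)^{\beta/(2\beta+1)}$, where $n$ is the sample size and $\beta$ is a smoothness index, and that every stage of the algorithm converges geometrically. We give a short proof of this theorem for the same algorithm and the same range of step sizes. The difficulty is to show that the iterates remain sparse. We observe that a coordinate with a small partial derivative can remain nonzero after a step only by moving a definite distance. Hence short steps produce sparse iterates, while sparse iterates produce shorter steps, because the update is a contraction on them. One induction therefore yields both sparsity and convergence, without tracking the penalized objective. The proof also improves the iteration bound, and it needs the curvature assumption only at a smaller sparsity level, which does not depend on the step size.
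\end{abstract}

\section{Introduction}

This paper concerns the estimation of a threshold $\bt^T\bZ$, depending on covariates $\bZ\in\RR^d$, above which a continuous measurement $X$ indicates that a response $Y\in\{-1,1\}$ is positive. We observe independent copies $(x_i,y_i,\bz_i)$, $1\le i\le n$, of $(X,Y,\bZ)$. With the weights $w(y)=1/\PP(Y=y)$, the target is
\begin{equation}\label{eq_target}
\bt^*=\argmin_{\bt}R(\bt),\qquad R(\bt)=\EE\big[w(Y)\mathbf 1\{Y(X-\bt^T\bZ)<0\}\big].
\end{equation}
It is assumed to exist, to be unique, and to have at most $s$ nonzero entries. The covariate-adjusted Youden index and the maximum score problem of \citet{manski} lead to targets of this type.

\citet{fnz} smooth the indicator in (\ref{eq_target}), as \citet{horowitz} did in fixed dimension, and add an $\ell_1$ penalty. They then run the proximal-gradient method along a decreasing sequence of penalties. Their main theorem (Section 3.1 of the May 2019 version, to which we refer throughout) bounds both the error of the output and the number of iterations. The smoothed loss is nonconvex, and its curvature is controlled only on sparse vectors. Any proof along these lines must therefore keep every iterate sparse.

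\subsection{Main contributions}

Our first contribution is a simpler proof of that theorem. Consider a step $\bt\mapsto\bt^+$ with step size $\eta$ and penalty $\lambda$. Call a coordinate \emph{heavy} if the corresponding partial derivative of the loss at $\bt$ has absolute value at least $\lambda/2$. Every other coordinate either ends at zero or moves by at least $\eta\lambda/2$. Consequently,
\begin{equation}\label{eq_idea}
\norm{\bt^+}_0\le\#\{\text{heavy coordinates}\}+\Big(\frac{2\norm{\bt^+-\bt}_2}{\eta\lambda}\Big)^2.
\end{equation}
At sparse points near $\bt^*$, few coordinates are heavy and the update is a contraction. A warm start makes the first step short. Then (\ref{eq_idea}) makes the next iterate sparse, contraction makes the next step shorter, and so on. The step length also bounds the stopping criterion, so the same induction gives the iteration count.

Our second contribution is a slightly stronger conclusion. Let $\rho_-\le\rho_+$ be the restricted curvature constants and $\kappa=\rho_+/\rho_-$. The original proof needs curvature at a sparsity level of order $\{\kappa^2+(\eta\rho_-)^{-1}\}s$, which diverges as $\eta\to0$. Ours needs order $\kappa^2s$ for every $\eta\le1/\rho_+$.

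\subsection{Related works}

The proof of \citet{fnz} adapts the analysis of \citet{xiao} and \citet{wang}, which rests on the descent inequalities of \citet{nesterov}. It confines the iterates to a sublevel set of the penalized objective and deduces sparsity from error bounds on that set. \citet{duan} follow the same route in their later work on thresholds.

Recursions for the distance to the true parameter have replaced objective values in other analyses of thresholding algorithms. For least squares, see \citet{yang} under a restricted isometry condition and \citet{jiao} under mutual coherence. The closest argument is that of \citet{wu} for a quadratic loss. They prove contraction on a sparse neighborhood, and they bound the stopping criterion by adding one coordinate at a time to a support. Both devices appear in Lemma \ref{lem_step}(ii)--(iii) below, and we do not claim them as new.

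Several other ingredients are standard. Lemma \ref{lem_lip} is known for open convex sets \citep{perez,wachsmuth}. The error bounds in Lemma \ref{lem_start} and the count of heavy coordinates are usual Lasso arguments \citep{bickel,xiao}. The passage from one stage to the next is that of \citet{xiao}. The separate treatment of bias and variance in Propositions \ref{prop_var} and \ref{prop_bias} is taken from \citet{fnz}. We include proofs of all these facts. To our knowledge, the new ingredient is the control of sparsity by the step length in (\ref{eq_idea}), together with the induction it permits.

\subsection{Organization}

Section \ref{sec_method} recalls the algorithm. Section \ref{sec_theory} states the theorem and checks that it contains the original one. Section \ref{sec_proof} proves it, with three routine calculations placed in the appendix.

\subsection{Notation}

Throughout, $d\ge2$ and $s\ge1$. We write $\supp\bv$ for the support of $\bv$ and $\norm{\bv}_0$ for its cardinality. The vector $\bv_T$ agrees with $\bv$ on $T$ and vanishes elsewhere. Also, $a\vee b=\max\{a,b\}$, $a_+=a\vee0$, and $l$ is the largest integer strictly below $\beta>0$.

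\section{Methodology}\label{sec_method}

\subsection{Smoothed surrogate loss}

Fix a bounded even kernel $K$ such that $\int K=1$, $\int K^2<\infty$, $\int|t|^\beta|K(t)|\,dt<\infty$, and $\int t^jK(t)\,dt=0$ for $1\le j\le l$. For a bandwidth $\delta>0$, the smoothed empirical risk is
\[
F(\bt)=\frac1n\sum_{i=1}^nw(y_i)\int_{y_i(x_i-\bt^T\bz_i)/\delta}^\infty K(t)\,dt .
\]
This is the function $R^n_\delta$ of \citet{fnz}. The algorithm seeks a stationary point of $F+\lambda\norm{\cdot}_1$ in a ball $\Omega=\{\bu:\norm{\bu}_2\le\varrho\}$ with $\varrho>0$. It measures stationarity by
\[
\omega_\lambda(\bt)=\min_{\bxi\in\partial\norm{\bt}_1}\ \sup_{\bu\in\Omega\setminus\{\bt\}}\frac{\ip{\nabla F(\bt)+\lambda\bxi}{\bt-\bu}}{\norm{\bt-\bu}_1}.
\]

\subsection{Path-following algorithm}

Let $G(\bt)=\bt-\eta\nabla F(\bt)$. One proximal-gradient step at penalty $\lambda$ sends $\bt$ to
\begin{equation}\label{eq_update}
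\bt^+=\argmin_{\bu\in\Omega}\Big\{\tfrac12\norm{\bu-G(\bt)}_2^2+\eta\lambda\norm{\bu}_1\Big\}=\Pi\big(\soft G(\bt)\big).
\end{equation}
Here $(\soft\bv)_j=\mathrm{sign}(v_j)(|v_j|-\eta\lambda)_+$, and $\Pi$ is the Euclidean projection onto $\Omega$. To verify the second equality, let $\bt^+$ denote its right side. Since $\Pi$ multiplies its argument by a number in $(0,1]$, the vector $\bxi=\{G(\bt)-\soft G(\bt)\}/(\eta\lambda)$ lies in $\partial\norm{\bt^+}_1$. The defining inequality of the projection reads
\begin{equation}\label{eq_vi}
\ip{G(\bt)-\eta\lambda\bxi-\bt^+}{\bt^+-\bu}\ge0\qquad\text{for all }\bu\in\Omega,
\end{equation}
and this is the optimality condition for the minimization in (\ref{eq_update}).

The path starts from $\tilde\bt_0=\bm0$ and $\lambda_0=\norm{\nabla F(\bm0)}_\infty\vee\lambda_{tgt}$. Put $\lambda_t=\phi^t\lambda_0\vee\lambda_{tgt}$, and let $N$ be the first $t\ge1$ with $\lambda_t=\lambda_{tgt}$. (Taking these maxima removes the original convention that $\log(\lambda_{tgt}/\lambda_0)/\log\phi$ is a positive integer.) Stage $t$ iterates (\ref{eq_update}) with $\lambda=\lambda_t$, starting from $\tilde\bt_{t-1}$. Its output $\tilde\bt_t$ is the first point of this sequence with $\omega_{\lambda_t}\le\epsilon_t$, where $\epsilon_t=\nu\lambda_t$ for $t<N$ and $\epsilon_N=\epsilon_{tgt}$. The estimator is $\tilde\bt_{tgt}=\tilde\bt_N$.

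\section{Theoretical properties}\label{sec_theory}

\subsection{Assumptions and upper bound}

We use the four assumptions of \citet{fnz}.

\begin{assumption}\label{as1}
$c_0\le\PP(Y=1)\le1-c_0$ for a constant $c_0>0$.
\end{assumption}

\begin{assumption}\label{as2}
There are constants $C_0,M_2$ such that $|Z_j|\le C_0\sqrt{n\delta/\log d}$ and $\EE[Z_j^2\mid Y=y]\le M_2$ for all $j$ and $y$.
\end{assumption}

\begin{assumption}\label{as3}
The conditional density $f(x\mid y,\bz)$ of $X$ is at most $p_{\max}$ and has $l$ derivatives in $x$. For $y=\pm1$, $t\in\RR$ and $\norm{\bv}_0\le s'$,
\[
\Big|\EE\Big[\bv^T\bZ\big\{f^{(l)}(\bt^{*T}\bZ+t\mid y,\bZ)-f^{(l)}(\bt^{*T}\bZ\mid y,\bZ)\big\}\,\Big|\,Y=y\Big]\Big|\le L\norm{\bv}_2|t|^{\beta-l}.
\]
\end{assumption}

\begin{remark}\label{rem_reg}
Assumption \ref{as3} is read with the convention that derivatives may be taken under the expectation over $\bZ$. This convention is implicit in the formula for $\nabla R$ and in the bias calculation of \citet{fnz}. It follows from dominated convergence when, for example, the densities lie in a common H\"older class. We use it only in Proposition \ref{prop_bias}.
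\end{remark}

The next two propositions, proved in the appendix, control the fluctuation and the mean of the gradient at $\bt^*$.

\begin{proposition}\label{prop_var}
Under Assumptions \ref{as1}--\ref{as3}, there is a constant $C_1>0$, depending only on $c_0,C_0,M_2,p_{\max}$ and $K$, such that with probability at least $1-2/d$,
\[
\norm{\nabla F(\bt^*)-\EE\nabla F(\bt^*)}_\infty\le C_1\sqrt{\log d/(n\delta)}.
\]
\end{proposition}

\begin{proposition}\label{prop_bias}
Under Assumptions \ref{as1}--\ref{as3}, we have $|\bv^T\EE\nabla F(\bt^*)|\le C_2\delta^\beta\norm{\bv}_2$ whenever $\norm{\bv}_0\le s'$, where $C_2=(2L/l!)\int|t|^\beta|K(t)|\,dt$.
\end{proposition}

The last assumption is restricted strong convexity and smoothness.

\begin{assumption}\label{as4}
$\bt^*\in\Omega$, and there are constants $0<\rho_-\le\rho_+$ such that, for all $\bu,\bt\in\Omega$ with $\norm{\bu}_0,\norm{\bt}_0\le m$,
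\[
\frac{\rho_-}2\norm{\bu-\bt}_2^2\le F(\bu)-F(\bt)-\ip{\nabla F(\bt)}{\bu-\bt}\le\frac{\rho_+}2\norm{\bu-\bt}_2^2 .
\]
\end{assumption}

\begin{theorem}\label{thm_main}
Fix $c>0$, and take $\nu=1/4$, $\phi=0.9$, $0<\eta\le1/\rho_+$, $\epsilon_{tgt}>0$,
\[
\delta=c\Big(\frac{s\log d}n\Big)^{1/(2\beta+1)},\qquad\lambda_{tgt}=8C_1\sqrt{\frac{\log d}{n\delta}}.
\]
Put $\kappa=\rho_+/\rho_-$, $b=C_2c^{\beta+1/2}/(8C_1)$ and $h=\lceil29(1+b)^2\kappa^2s\rceil$. Suppose that Assumptions \ref{as1}--\ref{as4} hold with $s',m\ge6h$. Then the following statements hold with probability at least $1-2/d$.
\begin{enumerate}
\item With $C_3=8C_1(2+b)/(\rho_-\sqrt c)$,
\begin{align*}
\norm{\tilde\bt_{tgt}-\bt^*}_2&\le C_3\Big(\frac{s\log d}n\Big)^{\beta/(2\beta+1)},\\
\norm{\tilde\bt_{tgt}-\bt^*}_1&\le3(2+b)C_3\sqrt s\Big(\frac{s\log d}n\Big)^{\beta/(2\beta+1)}.
\end{align*}
\item Every iterate has at most $2h$ nonzero entries. Stage $t$ makes no step if $\epsilon_t\ge\lambda_t/2$. Otherwise, its number of steps is at most
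\begin{equation}\label{eq_count}
\Big\lceil\frac1{\eta\rho_-}\log\frac{\sqrt h\,\lambda_t}{2\epsilon_t}\Big\rceil .
\end{equation}
\end{enumerate}
\end{theorem}

In particular, each of the first $N-1$ stages costs at most $\lceil(\eta\rho_-)^{-1}\log(2\sqrt h)\rceil$ steps. The proof, given in Section \ref{sec_proof}, also covers the exact local solution.

\begin{corollary}\label{cor_exact}
On the same event, if the last stage is continued indefinitely, its iterates converge to a point $\hat\bt_{tgt}$ with $\omega_{\lambda_{tgt}}(\hat\bt_{tgt})\le0$. This point obeys both error bounds of Theorem \ref{thm_main}.
\end{corollary}

\subsection{Comparison with related works}

We check that Theorem \ref{thm_main} contains the original theorem, including its explicit iteration bounds. In \citet{fnz}, the level $s'$ is a sufficiently large multiple of $s$. Their proof chooses $c$ with $c^{\beta+1/2}\le8C_1$, so that $b\le C_2$. Their constant $\bar C_2=29\vee29C_2\vee(56C_2^2/3)$ thus satisfies $(1+b)^2\le4(1\vee C_2)^2\le3\bar C_2/14$, and
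\[
h\le30(1+b)^2\kappa^2s\le7\bar C_2\kappa^2s .
\]

First, they impose Assumption \ref{as4} with $m=s+\tilde s$, where
\[
\tilde s=8\Big(\frac{\bar C_2}{\eta\rho_-}+2(\bar C_1')^2\kappa^2+2C_2^2\Big)s,\qquad(\bar C_1')^2\ge39\bar C_2/8 .
\]
Since $\tilde s\ge78\bar C_2\kappa^2s\ge6h$, their hypothesis implies ours for every permitted $\eta$.

Second, their bound for stage $t$ is $\{1+I'\log(I\sqrt s\lambda_t/\epsilon_t)\}_+$, where
\[
I^2=\frac{2(\eta^{-1}+\rho_+)^2\eta\bar C_2}{\rho_-}\ge8\kappa\bar C_2,\qquad
I'=\frac2{\log\{4/(4-\eta\rho_-)\}}\ge\frac6{\eta\rho_-}.
\]
Hence $\sqrt h\le I^2\sqrt s$. For $\epsilon_t<\lambda_t/2$, the count (\ref{eq_count}) is therefore at most $1+\frac13I'\log(I\sqrt s\lambda_t/\epsilon_t)$, which is smaller than theirs.

Third, we compare the arguments. Their analysis of the algorithm uses seven lemmas and a proposition. It derives error bounds by case analysis twice, once at approximately stationary points and once on sublevel sets. It then constructs a limit at each stage, proves decay of the objective gap to that limit, and converts the gap into a bound on $\omega_\lambda$. The proof below derives the error bounds once, from a single inequality. It needs no descent inequality, sublevel set, objective gap or limit point.

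Contraction alone would not give the full statement. Counting the entries that exceed the threshold $\eta\lambda$, given only an $\ell_2$ error of order $\sqrt s\lambda/\rho_-$, yields sparsity of order $s/(\eta\rho_-)^2$. This exceeds $\tilde s$ for small $\eta$. In (\ref{eq_idea}), the bound on the step length is itself proportional to $\eta$, so $\eta$ cancels.

\section{Proof of main results}\label{sec_proof}

We work on the event of Proposition \ref{prop_var}, and everything that follows is deterministic. Fix $\lambda\ge\lambda_{tgt}$. Since $C_2\delta^\beta=b\sqrt s\lambda_{tgt}$, the two propositions give
\begin{equation}\label{eq_score}
|\ip{\nabla F(\bt^*)}{\bv}|\le\tfrac18\lambda\norm{\bv}_1+b\sqrt s\,\lambda\norm{\bv}_2\qquad\text{if }\norm{\bv}_0\le6h .
\end{equation}
Set $q=1-\eta\rho_-\in[0,1)$, $A=(2+b)\sqrt s$ and $r=A\lambda/\rho_-$. Define the heavy coordinates and a sparse neighborhood of $\bt^*$ by
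\[
H(\bt)=\{j:|\nabla_jF(\bt)|\ge\lambda/2\},\qquad
\cB=\{\bt\in\Omega:\norm{\bt}_0\le2h,\ \norm{\bt-\bt^*}_2\le r\}.
\]

For $\bt,\bu\in\Omega$, write $\Gamma(\bt,\bu)=\ip{\nabla F(\bt)}{\bt-\bu}+\lambda\norm{\bt}_1-\lambda\norm{\bu}_1$. Then
\begin{align}
\Gamma(\bt,\bu)&\le\omega_\lambda(\bt)\norm{\bu-\bt}_1,\label{eq_g1}\\
\Gamma(\bt^*,\bu)&\le A\lambda\norm{\bu-\bt^*}_2-\tfrac78\lambda\norm{\bu-\bt^*}_1\qquad\text{if }\norm{\bu}_0\le2h,\label{eq_g2}\\
\norm{\bt^+-\bt}_2^2&\le\eta\,\Gamma(\bt,\bt^+).\label{eq_g3}
\end{align}
Indeed, (\ref{eq_g1}) follows from the subgradient inequality for $\norm{\cdot}_1$ at $\bt$. For (\ref{eq_g2}), combine (\ref{eq_score}) with $\norm{\bt^*}_1-\norm{\bu}_1\le2\sqrt s\norm{\bu-\bt^*}_2-\norm{\bu-\bt^*}_1$, which holds because $\bt^*$ is $s$-sparse. For (\ref{eq_g3}), put $\bu=\bt$ in (\ref{eq_vi}) and use $\ip{\bxi}{\bt-\bt^+}\le\norm{\bt}_1-\norm{\bt^+}_1$.

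The first lemma expresses Assumption \ref{as4} in terms of gradients. For twice continuously differentiable $F$, it follows at once from the bounds on the restricted Hessian. Appendix \ref{app_lip} proves the general case.

\begin{lemma}\label{lem_lip}
If $\bt,\bu\in\Omega$ are supported in a set $T$ with $|T|\le6h$, then
\[
\norm{(\nabla F(\bt)-\nabla F(\bu))_T}_2\le\rho_+\norm{\bt-\bu}_2,\qquad
\norm{(G(\bt)-G(\bu))_T}_2\le q\norm{\bt-\bu}_2 .
\]
\end{lemma}

Call $\bt\in\Omega$ a \emph{warm start} for $\lambda$ if $\norm{\bt}_0\le2h$ and $\omega_\lambda(\bt)\le\lambda/2$. The next lemma serves both to begin each stage and to bound the final error.

\begin{lemma}\label{lem_start}
A warm start $\bt$ satisfies $\norm{\bt-\bt^*}_2\le r$, $\norm{\bt-\bt^*}_1\le3Ar$ and $\supp\bt\subseteq H(\bt)$.
\end{lemma}

\begin{proof}
Let $\bD=\bt-\bt^*$. Add the lower bounds of Assumption \ref{as4} for the pairs $(\bt,\bt^*)$ and $(\bt^*,\bt)$, and apply (\ref{eq_g1}) and (\ref{eq_g2}):
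\[
\rho_-\norm{\bD}_2^2\le\Gamma(\bt,\bt^*)+\Gamma(\bt^*,\bt)\le A\lambda\norm{\bD}_2-\tfrac38\lambda\norm{\bD}_1 .
\]
Both error bounds follow. If $\theta_j\ne0$, let $\bu\in\Omega$ be $\bt$ with its $j$th entry set to zero. Then (\ref{eq_g1}) gives $\theta_j\nabla_jF(\bt)+\lambda|\theta_j|\le\lambda|\theta_j|/2$, so $j\in H(\bt)$.
\end{proof}

We now describe one step from a point of $\cB$. Part (i) contains the inequality (\ref{eq_idea}).

\begin{lemma}\label{lem_step}
For $\bt,\bu\in\cB$, the following hold.
\begin{enumerate}
\item[(i)] $|H(\bt)|<h$, $\ \supp\bt^+\subseteq\supp\bt\cup H(\bt)$, and $\norm{\bt^+}_0\le h+\{2\norm{\bt^+-\bt}_2/(\eta\lambda)\}^2$.
\item[(ii)] $\norm{\bt^+-\bu^+}_2\le q\norm{\bt-\bu}_2$ and $\norm{\bt^+-\bt^*}_2\le r$.
\item[(iii)] $\omega_\lambda(\bt^+)\le q\norm{\bt^+-\bt}_2/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $J\subseteq H(\bt)$ has $h$ elements. Lemma \ref{lem_lip} with $T=J\cup\supp\bt\cup\supp\bt^*$, and (\ref{eq_score}) for unit vectors supported in $J$, give
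\[
\tfrac12\lambda\sqrt h\le\norm{\nabla F(\bt)_J}_2\le\rho_+r+\tfrac18\lambda\sqrt h+b\sqrt s\,\lambda .
\]
Thus $\sqrt h\le\frac{16}3(1+b)\kappa\sqrt s$, which is impossible because $(16/3)^2<29$. So $|H(\bt)|<h$. For $j\notin H(\bt)$, formula (\ref{eq_update}) gives
\[
|\theta_j^+|\le\big(|\theta_j|-\eta\lambda/2\big)_+ .
\]
If such a coordinate has $\theta_j^+\ne0$, then $\theta_j\ne0$ and $|\theta_j^+-\theta_j|\ge\eta\lambda/2$. This proves the other two claims.

(ii) Let $T=\supp\bt\cup H(\bt)\cup\supp\bu\cup H(\bu)$, so that $|T|\le6h$. By (i), both $\soft G(\bt)$ and $\soft G(\bu)$ vanish outside $T$. The map $\Pi$ is nonexpansive, and $\soft$ is nonexpansive in each coordinate. Therefore
\[
\norm{\bt^+-\bu^+}_2\le\norm{(G(\bt)-G(\bu))_T}_2\le q\norm{\bt-\bu}_2 .
\]
Next, $\bt^*\in\cB$, and $\norm{(\bt^*)^+}_0\le s+h\le2h$ by (i). Hence (\ref{eq_g3}) and (\ref{eq_g2}) give $\norm{(\bt^*)^+-\bt^*}_2\le\eta A\lambda=(1-q)r$. Taking $\bu=\bt^*$ above, we obtain $\norm{\bt^+-\bt^*}_2\le qr+(1-q)r=r$.

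(iii) Substitute $\bt^+=G(\bt^+)+\eta\nabla F(\bt^+)$ in the first argument of (\ref{eq_vi}). For every $\bv\in\Omega$, this gives
\[
\eta\ip{\nabla F(\bt^+)+\lambda\bxi}{\bt^+-\bv}\le\norm{G(\bt)-G(\bt^+)}_\infty\norm{\bt^+-\bv}_1 .
\]
For each $j$, Lemma \ref{lem_lip} with $T=\supp\bt\cup H(\bt)\cup\{j\}$ bounds $|G_j(\bt)-G_j(\bt^+)|$ by $q\norm{\bt^+-\bt}_2$.
\end{proof}

Alternating (i) and (ii) controls a whole stage.

\begin{proposition}\label{prop_stage}
Let $\bt^0$ be a warm start and $\bt^{k+1}=(\bt^k)^+$. Then, for all $k\ge0$,
\begin{equation}\label{eq_induction}
\bt^k\in\cB\qquad\text{and}\qquad\norm{\bt^{k+1}-\bt^k}_2\le\tfrac12q^k\eta\lambda\sqrt h .
\end{equation}
Moreover, $\omega_\lambda(\bt^k)\le\frac12q^k\lambda\sqrt h$ for all $k\ge1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem_start} and \ref{lem_step}(i), we have $\bt^0\in\cB$, and $\bt^1-\bt^0$ is supported in $H(\bt^0)$. Hence (\ref{eq_g3}) and (\ref{eq_g1}) give
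\[
\norm{\bt^1-\bt^0}_2^2\le\tfrac12\eta\lambda\norm{\bt^1-\bt^0}_1\le\tfrac12\eta\lambda\sqrt h\,\norm{\bt^1-\bt^0}_2 ,
\]
which proves (\ref{eq_induction}) for $k=0$.

Suppose that (\ref{eq_induction}) holds for $k$. Lemma \ref{lem_step}(i) gives $\norm{\bt^{k+1}}_0\le2h$, and part (ii) gives $\norm{\bt^{k+1}-\bt^*}_2\le r$. So $\bt^{k+1}\in\cB$. Part (ii) now gives $\norm{\bt^{k+2}-\bt^{k+1}}_2\le q\norm{\bt^{k+1}-\bt^k}_2$, which completes the induction. The bound on $\omega_\lambda$ follows from part (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\norm{\tilde\bt_{t-1}}_0\le2h$ and $\omega_{\lambda_{t-1}}(\tilde\bt_{t-1})\le\lambda_{t-1}/4$. This holds for $t=1$, as the choice $\bxi=-\nabla F(\bm0)/\lambda_0$ shows. Subgradients of $\norm{\cdot}_1$ have entries in $[-1,1]$, and $0.9\lambda_{t-1}\le\lambda_t\le\lambda_{t-1}$. Hence
\[
\omega_{\lambda_t}(\tilde\bt_{t-1})\le\tfrac14\lambda_{t-1}+(\lambda_{t-1}-\lambda_t)\le\tfrac7{18}\lambda_t ,
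\]
so $\tilde\bt_{t-1}$ is a warm start for $\lambda_t$.

If $\epsilon_t\ge\lambda_t/2$, stage $t$ stops at once. Otherwise, Proposition \ref{prop_stage} and $q\le e^{-\eta\rho_-}$ show that it stops within (\ref{eq_count}) steps. In both cases, its iterates are $2h$-sparse and $\omega_{\lambda_t}(\tilde\bt_t)\le\min\{\epsilon_t,\lambda_t/2\}$. For $t<N$, this is the supposition needed for the next stage, so part 2 follows by induction.

For $t=N$, it shows that $\tilde\bt_{tgt}$ is a warm start for $\lambda_{tgt}$. Lemma \ref{lem_start} then gives part 1, since $\sqrt s\lambda_{tgt}=8C_1c^{-1/2}(s\log d/n)^{\beta/(2\beta+1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_exact}]
By (\ref{eq_induction}), the iterates form a Cauchy sequence in the closed set $\cB$. Their limit is a fixed point by Lemma \ref{lem_step}(ii), so it has $\omega_{\lambda_{tgt}}\le0$ by part (iii). Lemma \ref{lem_start} applies to it.
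\end{proof}

\section{Discussion}

The threshold model enters Section \ref{sec_proof} only through (\ref{eq_score}). The same proof therefore applies to any differentiable loss that satisfies (\ref{eq_score}) and Assumption \ref{as4}. With $b=0$, this includes the usual unbiased $M$-estimation setting. As in the original theorem, Assumption \ref{as4} is a hypothesis on the sample. If it is verified only with high probability, its failure probability is added to $2/d$. The minimax lower bound and the adaptive procedures of \citet{fnz} are separate results and are not reproved here.

\appendix
\section{Proofs}

Since $K$ is even, $\nabla F(\bt^*)$ is almost surely the average of $n$ independent copies of
\[
\bW=w(Y)Y\bZ\,\delta^{-1}K\big((X-\bt^{*T}\bZ)/\delta\big).
\]

\subsection{Proof of Proposition \ref{prop_var}}

We use Bernstein's inequality \citep[Section 2.8]{blm}. It states that if $U_1,\dots,U_n$ are independent and centered, with $|U_i|\le M$ and $\EE U_i^2\le\sigma^2$, then
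\[
\PP\Big(\Big|\frac1n\sum_iU_i\Big|>\sqrt{\frac{2\sigma^2x}n}+\frac{Mx}{3n}\Big)\le2e^{-x}\qquad\text{for }x>0 .
\]
Integrating first over $X$ gives $\EE W_j^2\le V/\delta$, where $V=2c_0^{-1}M_2p_{\max}\int K^2$. Also,
\[
|W_j-\EE W_j|\le2c_0^{-1}C_0\norm{K}_\infty\sqrt{n/(\delta\log d)} .
\]
Take $x=2\log d$ and sum the probabilities over the $d$ coordinates. The claim follows with $C_1=2\sqrt V+4C_0\norm{K}_\infty/(3c_0)$. Theorem \ref{thm_main} holds equally with any other constant for which the proposition is true. \qed

\subsection{Proof of Proposition \ref{prop_bias}}

Let $\psi_y(t)=\EE[\bv^T\bZ f(\bt^{*T}\bZ+t\mid y,\bZ)\mid Y=y]$ and $\psi=\psi_1-\psi_{-1}$. By Fubini's theorem, Remark \ref{rem_reg} and the optimality of $\bt^*$,
\[
\bv^T\EE\bW=\int K(u)\psi(\delta u)\,du,\qquad\psi(0)=\bv^T\nabla R(\bt^*)=0 .
\]
Assumption \ref{as3} gives $|\psi^{(l)}(t)-\psi^{(l)}(0)|\le2L\norm{\bv}_2|t|^{\beta-l}$. The Taylor polynomial $p$ of $\psi$ at $0$ of degree $l$ therefore satisfies $|\psi(t)-p(t)|\le2L\norm{\bv}_2|t|^\beta/l!$. The moment conditions on $K$ give $\int K(u)p(\delta u)\,du=p(0)=0$. Thus
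\[
|\bv^T\EE\bW|\le\int|K(u)|\,|\psi(\delta u)-p(\delta u)|\,du\le C_2\delta^\beta\norm{\bv}_2 ,
\]
as claimed. \qed

\subsection{Proof of Lemma \ref{lem_lip}}\label{app_lip}

Work in the ball $\Omega_T$ of vectors in $\Omega$ supported in $T$. Let $(\Phi,g,a)$ be either $(F,(\nabla F)_T,\rho_+)$ or $(\frac12\norm{\cdot}_2^2-\eta F,\,G_T,\,q)$. In both cases, Assumption \ref{as4} and $\eta\rho_+\le1$ give
\[
0\le D(\by,\bx):=\Phi(\by)-\Phi(\bx)-\ip{g(\bx)}{\by-\bx}\le\tfrac a2\norm{\by-\bx}_2^2 .
\]
Hence, for $\bx,\by,\bv\in\Omega_T$,
\[
\ip{g(\bx)-g(\by)}{\bv-\by}=D(\bv,\by)+D(\by,\bx)-D(\bv,\bx)\le\tfrac a2\big(\norm{\bv-\by}_2^2+\norm{\bx-\by}_2^2\big).
\]
If $\norm{\by}_2+\norm{\bx-\by}_2\le\varrho$, we may maximize over all $\bv$ supported in $T$ with $\norm{\bv-\by}_2=\norm{\bx-\by}_2$. This yields $\norm{g(\bx)-g(\by)}_2\le a\norm{\bx-\by}_2$.

For general $\bx,\by\in\Omega_T$ and $0<\varepsilon<1$, cut the polygonal path through $\bx$, $(1-\varepsilon)\bx$, $(1-\varepsilon)\by$, $\by$ into pieces of length at most $\varepsilon\varrho$, keeping its first and last segments whole. Each piece has an endpoint of norm at most $(1-\varepsilon)\varrho$, so the preceding bound applies to it. Summing gives $\norm{g(\bx)-g(\by)}_2\le a(\norm{\bx-\by}_2+2\varepsilon\varrho)$. Let $\varepsilon\to0$. \qed

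\end{document}
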